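\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{One-point extensions of Ramsey sets by colour focusing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moore and Mirabi proved independently that a Euclidean Ramsey set remains Ramsey when a point outside its affine hull is added. Their proofs rest on the Frankl--R\"odl simplex theorem and on K\v{r}\'{\i}\v{z}'s orbit-gluing theorem, respectively. We give a short proof that quotes nothing from Ramsey theory except compactness. A colour-focusing argument handles one special height, and applying this special case repeatedly, in small steps, gives every height. The fact that all simplices are Ramsey comes out as a consequence.
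\end{abstract}

\section{Introduction}
Throughout, a copy means an isometric copy. Following Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, we say that a finite Euclidean set $X$ is Ramsey if for each $k$ there is a dimension $N$ such that $\mathbb{R}^N$ cannot be $k$-coloured without a monochromatic copy of $X$.

The following statement was conjectured by Ivan, Leader and Walters \cite[Conjecture 8]{ILW}, who established it for subsoluble $X$. It was proved independently by Moore \cite{Moore} and Mirabi \cite{Mirabi}.

\begin{theorem}\label{thm:main}
If $X$ is a finite Ramsey set and $z\notin\operatorname{aff}(X)$, then $X\cup\{z\}$ is also Ramsey.
\end{theorem}

Each of the two proofs calls on a substantial earlier theorem. Mirabi applies K\v{r}\'{\i}\v{z}'s product and orbit-gluing theorems for $E$-Ramsey configurations \cite{Kriz} to a set with cyclic symmetry. Moore inducts on the number of colours, using compactness, the product theorem of \cite{EGMRSS}, and the theorem of Frankl and R\"odl \cite{FR} that every simplex is Ramsey. An algebraic classification of all finite Ramsey sets has since been announced \cite{OpenAI}.

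We give a proof that uses, of all these results, only compactness.

There are two steps. Think of $X\cup\{z\}$ as a pyramid with base $X$, whose apex lies at some height above a point that we call its foot. Proposition~\ref{prop:step} treats the case in which the height equals the distance from the foot to a point of the base. In that case one can force more and more colours to appear on a sphere of fixed radius, until the colours run out.

The second step is to use the resulting pyramid as a new base. This lets us move the foot a distance $\delta$ while adding only $\delta^2$ to the squared height. In $n$ equal moves the foot therefore travels a distance $L$ while the height grows only to $L/\sqrt{n}$, and the theorem follows.

\textbf{Note.} Dividing a segment into $n$ equal parts to obtain the height $L/\sqrt{n}$ is an idea of Ivan, Leader and Walters \cite[Lemma 3]{ILW}, and it is also the basis of \cite{Mirabi}. Both papers make all $n$ moves at once, by a cyclic shift, and so need K\v{r}\'{\i}\v{z}'s results. What appears to be new here is that the moves can be made one at a time, and that a single move has a direct proof. The ingredients of that proof are familiar. Colour focusing comes from the usual proof of van der Waerden's theorem (see \cite{GRS}), and colouring a point by the pattern on its fibre comes from the proof of the product theorem \cite[Theorem 20]{EGMRSS}. The observation that a monochromatic base excludes its colour from every possible apex is used in \cite[Section 4]{ILW} and in \cite{Moore}.

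\section{A focusing argument}
We need two standard facts. The first is compactness: if every $K$-colouring of $\mathbb{R}^N$ contains a monochromatic copy of a finite set $X$, then the same is true of some finite subset of $\mathbb{R}^N$ \cite[Proposition 4]{EGMRSS}. The second is that, for $N\geq d$, an isometric embedding of a subset of $\mathbb{R}^d$ into $\mathbb{R}^N$ extends to an isometric embedding of all of $\mathbb{R}^d$. Together they let a monochromatic copy of $X$ carry along an extra point of unspecified colour, as in \cite[Lemma 3.1]{Mirabi} and \cite{Moore}.

\begin{lemma}\label{lem:witness}
Let $X\subseteq\mathbb{R}^d$ be a finite Ramsey set, let $q\in\mathbb{R}^d$, and let $K\geq 1$. There is a finite Euclidean set $V$ such that, for every $K$-colouring of $V$, some isometric embedding $\varphi:X\cup\{q\}\to V$ has $\varphi(X)$ monochromatic.
\end{lemma}

\begin{proof}
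Take a finite $V_0\subseteq\mathbb{R}^N$, with $N\geq d$, every $K$-colouring of which contains a monochromatic copy of $X$. Extend each of the finitely many isometric embeddings $X\to V_0$ to an isometric embedding $\mathbb{R}^d\to\mathbb{R}^N$, and add the resulting images of $q$ to $V_0$.
\end{proof}

For $X\subseteq\mathbb{R}^d$, $q\in\mathbb{R}^d$ and $h\geq 0$, write
$$
P_X(q,h)=(X\times\{0\})\cup\{(q,h)\}\subseteq\mathbb{R}^{d+1}
$$
for the pyramid with base $X$, foot $q$ and height $h$. We do not require $X$ to span $\mathbb{R}^d$.

\begin{proposition}\label{prop:step}
Let $X\subseteq\mathbb{R}^d$ be a finite Ramsey set, let $p\in X$, and let $q\in\mathbb{R}^d$. Then $P_X(q,\lVert p-q\rVert)$ is Ramsey.
\end{proposition}

\begin{proof}
Put $h=\lVert p-q\rVert$ and $Z=P_X(q,h)$. We may assume $h>0$, since otherwise $Z$ is a copy of $X$. Fix $k$, and call a $k$-colouring of a set \emph{bad} if it contains no monochromatic copy of $Z$. We prove the following by induction on $m\geq 0$.
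\begin{itemize}
\item[$(*)$] There is a finite Euclidean set $W$ such that, for every bad colouring of $W$, there are $m$ points of $W$ with distinct colours, all at distance $h$ from some point of $W$.
\end{itemize}
For $m=k+1$ this says that $W$ has no bad colouring, which proves the proposition. For $m=0$, a single point will do.

Suppose that $W$ works for $m$, and take $V$ from Lemma~\ref{lem:witness} with $K=k^{|W|}$. We show that $V\times W$ works for $m+1$. Let $\chi$ be a bad colouring of $V\times W$. Colouring each $v\in V$ by the function $\chi(v,\cdot)$ on $W$, we obtain an isometric embedding $\varphi:X\cup\{q\}\to V$ with
\begin{equation}\label{eq:fibres}
\chi(\varphi(x),w)=\chi(\varphi(p),w)\qquad\text{for all }x\in X,\ w\in W.
\end{equation}
The colouring $\chi(\varphi(p),\cdot)$ of $W$ is bad, so it gives distinct colours to some points $w_1,\ldots,w_m$, all at distance $h$ from a point $o\in W$.

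For each $i$, the set $\varphi(X)\times\{w_i\}$ is monochromatic by \eqref{eq:fibres}. Together with $(\varphi(q),o)$ it forms a copy of $Z$, because
$$
\lVert(\varphi(x),w_i)-(\varphi(q),o)\rVert^2=\lVert x-q\rVert^2+h^2
\qquad\text{for all }x\in X.
$$
As $\chi$ is bad, $(\varphi(q),o)$ must differ in colour from $(\varphi(p),w_i)$. Hence the $m+1$ points
$$
(\varphi(p),w_1),\ \ldots,\ (\varphi(p),w_m),\ (\varphi(q),o)
$$
have distinct colours. All of them are at distance $h$ from $(\varphi(p),o)$, the last one because $\lVert p-q\rVert=h$. This completes the induction.
\end{proof}

\begin{remark}
Mirabi also begins with an elementary result for tall pyramids \cite[Proposition 2.1]{Mirabi}, but there the foot has to lie in the convex hull of the base. Proposition~\ref{prop:step} allows any foot, and the iteration below depends on this freedom.
\end{remark}

\section{Small steps and the full theorem}
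We now apply Proposition~\ref{prop:step} repeatedly, each time taking $p$ to be the most recent apex.

\begin{lemma}\label{lem:walk}
Let $X\subseteq\mathbb{R}^d$ be a finite Ramsey set with $0\in X$, and let $v\in\mathbb{R}^d$. Then
$$
Z_n=P_X\bigl(nv,\sqrt{n}\,\lVert v\rVert\bigr)
$$
is Ramsey for every integer $n\geq 0$.
\end{lemma}

\begin{proof}
The set $Z_0=X\times\{0\}$ is Ramsey. Suppose that $Z_n$ is Ramsey, and put $\delta=\lVert v\rVert$. Apply Proposition~\ref{prop:step} to the base $Z_n\subseteq\mathbb{R}^{d+1}$ with
$$
p=\bigl(nv,\sqrt{n}\,\delta\bigr),\qquad q=\bigl((n+1)v,\sqrt{n}\,\delta\bigr).
$$
Since $\lVert p-q\rVert=\delta$, we obtain a Ramsey set containing
$$
(X\times\{(0,0)\})\cup\bigl\{\bigl((n+1)v,\sqrt{n}\,\delta,\delta\bigr)\bigr\}.
$$
A rotation in the last two coordinates takes this subset to $Z_{n+1}\times\{0\}$, so $Z_{n+1}$ is Ramsey.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
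Let $X\cup\{z\}\subseteq\mathbb{R}^d$. We may assume that $X$ is nonempty and, after a translation, that $0\in X$. Write $z=y+\lambda e$, where $y\in\operatorname{span}(X)$, $e$ is a unit vector orthogonal to $\operatorname{span}(X)$, and $\lambda>0$. Choose an integer $n\geq 1$ with $\lVert y\rVert^2/n\leq\lambda^2$, and then $t\geq 0$ with
$$
t^2+\frac{\lVert y\rVert^2+t^2}{n}=\lambda^2.
$$
Apply Lemma~\ref{lem:walk} with $v=(y+te)/n$. For each $x\in X$, the squared distance from $(x,0)$ to the apex of $Z_n$ is
$$
\lVert x-y-te\rVert^2+\frac{\lVert y\rVert^2+t^2}{n}
=\lVert x-y\rVert^2+\lambda^2
=\lVert x-z\rVert^2.
$$
Thus $X\cup\{z\}$ is a copy of the Ramsey set $Z_n$.
\end{proof}

\begin{remark}
Starting from a single point and adding one vertex at a time, Theorem~\ref{thm:main} shows that every finite affinely independent set is Ramsey. So the argument above also proves the simplex theorem of Frankl and R\"odl \cite{FR}, which Moore takes as an input and which Karamanlis \cite{Karamanlis} derived from the work of K\v{r}\'{\i}\v{z}. It does not recover the quantitative form in \cite{FR}, where the dimension is logarithmic in the number of colours.
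\end{remark}

\end{document}
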